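\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\St}{\mathbb S}
\newcommand{\W}{\mathcal W}
\newcommand{\Hi}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\de}{\mathrm d}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Imag}{Im}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

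\title{A perimeter law as the optimal rate of cluster decomposition\\ in massive quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a quantum field theory with mass gap $m$, two-point correlations decay at the exponential rate $m$. For more points the best rate implied by the gap was not known. It has been conjectured to be $m$ times the length of a shortest network joining the points.

We prove from the Wightman axioms that the truncated $n$-point Schwinger functions of scalar fields decay at least at the rate $m/2$ times the perimeter of the convex hull of any planar projection of the points. This rate is optimal for every configuration in two dimensions. In all dimensions it is optimal for planar configurations in convex position, in particular for three points. Hence the mass gap does not imply the conjectured rate.

\bigskip\noindent\textbf{Keywords:} cluster theorem, mass gap, Wightman axioms, Steiner tree, Bisognano--Wichmann theorem, Brownian loop measure

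\medskip\noindent\emph{2020 MSC:} 81T05, 81T08, 32D15, 52A10
\end{abstract}

\section{Introduction}

The basic link between the spectrum of a quantum field theory and its behaviour at large distances is the cluster theorem. It goes back to Araki \cite{Ar60}, Ruelle \cite{Ru62}, and Araki, Hepp and Ruelle \cite{AHR62}, and Fredenhagen \cite{Fr85} gave it a general and sharp form. If the energy spectrum has a gap $m$ above the vacuum, then the correlation between two groups of observables at distance $R$ decays like $e^{-mR}$.

When $n\geq3$ points all move apart, one expects faster decay. Choosing Euclidean time along the longest distance gives the exponent $m$ times the diameter of the configuration (see \cite[Sec.\,1]{AADS19}). To our knowledge this is the best exponent that has been proved from the gap alone. Much stronger bounds, in terms of a shortest tree through the points, are typical of convergent cluster expansions \cite{DIS73}.

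Avdoshkin, Astrakhantsev, Dymarsky and Smolkin \cite{AADS19} asked for the best exponent that applies to all theories and all operators. Using Feynman diagrams, they argued that for three points it is $m$ times the total distance to the Fermat point. For $n$ points they conjectured that it is $m$ times the length $L_{\mathrm{St}}$ of a Steiner minimal tree. The three-point rate does occur in the two-dimensional Potts field theory \cite{CDGJM06}.

In this work we determine the optimal exponent for all $n$ in two dimensions, and for three points in every dimension. It is given by the perimeter of the convex hull rather than by a shortest network.

\subsection{Massive theories}

\begin{definition}[Massive theory]
A \emph{theory with mass gap} $m>0$ in space-time dimension $d\geq2$ is a family of hermitian scalar fields satisfying the Wightman axioms \cite{SW64}, with a unique vacuum $\Omega$ and a Hamiltonian $H$ such that $\inf(\spec H\setminus\{0\})=m$.
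\end{definition}

We fix $n\geq2$ fields $\phi_1,\dots,\phi_n$ of the theory, not necessarily distinct. Their truncated Schwinger function is denoted by $S^T(x)$, where $x=(x_1,\dots,x_n)$ consists of distinct points of Euclidean space $\R^d$. At equal times it coincides with the connected vacuum expectation value. For a bounded planar set $X$ let $\per X$ be the perimeter of its convex hull, where a segment counts twice.

\subsection{Summary of results and methods}

\paragraph{Perimeter law.} Our main result needs no assumption on the particle content and no bounded local observables.

\begin{theorem}[Perimeter law]\label{thm:main}
In a theory with mass gap $m$, for every $\delta>0$ there are constants $C,N$ such that
\[
|S^T(x)|\leq C(1+\diam x)^N\exp\left(-\tfrac m2\per\{\Pi x_1,\dots,\Pi x_n\}\right)
\]
whenever $|x_i-x_j|\geq\delta$ for all $i\neq j$ and $\Pi$ is the orthogonal projection onto a two-dimensional subspace of $\R^d$.
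\end{theorem}

With the best choice of $\Pi$ the exponent is strictly larger than $m\diam x$, unless the points are collinear.

\paragraph{Optimality.} The exponent is attained in the following cases.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $m>0$. In each of the following cases there is a theory with mass gap $m$ and a field $\phi=\phi_1=\dots=\phi_n$ such that
\begin{equation}\label{eq:rate}
\lim_{R\to\infty}\tfrac1R\log|S^T(Rx)|=-\tfrac m2\per x
\end{equation}
for all $n\geq2$ and all configurations $x$ of the stated kind.
\begin{enumerate}
\item $d\geq2$, and the points lie in a plane and on the boundary of their convex hull in that plane. This includes all triples and all collinear configurations.
\item $d=2$, and the points are not collinear.
\end{enumerate}
\end{theorem}

\paragraph{The Steiner conjecture.} The two theorems show how much of the conjectured rate follows from the gap.

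\begin{corollary}[Comparison with the Steiner length]\label{cor:steiner}
\begin{enumerate}
\item For three points in any dimension, Theorem~\ref{thm:main} holds with the exponential factor $\exp(-\frac{\sqrt3}2mL_{\mathrm{St}}(x))$, and the constant $\frac{\sqrt3}2$ is optimal. There is a theory with mass gap $m$ in which the rate $mL_{\mathrm{St}}$ fails for every non-degenerate triangle.
\item In $d=2$ there is a theory with mass gap $m$ in which no rate $c\,mL_{\mathrm{St}}$ with $c>0$ independent of $n$ holds.
\end{enumerate}
\end{corollary}

The diagrammatic argument of \cite{AADS19} assumes that every line carries a mass of at least $m$. The gap does not guarantee this, and our examples are built from particles of mass $m/2$ which occur in the vacuum Hilbert space only in pairs. We do not decide whether the Steiner rate holds under further hypotheses that exclude such particles.

\paragraph{Method.} By Cauchy's formula the perimeter is an integral of widths over all directions. The gap controls each width separately, and the difficulty is to collect the decay from all directions at once. We organize the points along the medial axis of their convex hull and treat the opening angles of the associated sectors as complex rapidities. The gap then gives a bound whenever the entire angle is concentrated in two sectors, and an average over directions yields the bound at the true angles.

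The analytic tools are the Bisognano--Wichmann theorem \cite{BW75} and the Fourier transform proof of the flat tube theorem of Malgrange and Zerner (see \cite{Ep66}). The continuation in several angles is modelled on Araki's multi-time analyticity of KMS states \cite{Ar68}. Complex boosts have been combined with translations before, to obtain estimates for a single wedge \cite{BDL90,Da94}.

\subsection{Notation}
\begin{itemize}
\item Points of Minkowski space are $(x^0,x^1,y)$ with $y\in\R^{d-2}$. We mostly use $z=x^1+x^0$ and $w=x^1-x^0$. Euclidean points have imaginary $x^0$, so that $w=\bar z$, and we identify $\R^d$ with $\C\times\R^{d-2}$. For $d=2$ the variable $y$ is to be ignored.
\item $\W=\{z\geq0,\,w\geq0\}$ is the right wedge.
\item $U_t$ implements the boost $(z,w)\mapsto(e^tz,e^{-t}w)$, and $\beta_t(A)=U_tAU_{-t}$.
\item $e^{i\sigma H-i\Delta P}$ implements the translation by $(x^0,x^1)=(\sigma,\Delta)$, and $\alpha_{\sigma,\Delta}$ is its action on operators.
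\item A \emph{monomial} is a scalar multiple of a product of smeared fields. It is \emph{localized in $\W$} if all its test functions are supported there. $\D$ is the span of the vectors $A\Omega$ with $A$ a monomial. It is dense in the Hilbert space $\Hi$, whose inner product is antilinear in the first argument.
\item $\|f\|_q=\max_{|\alpha|\leq q}\sup_x(1+|x|)^q|\partial^\alpha f(x)|$.
\item $\St=\{t\in\C:0\leq\Imag t\leq\pi\}$.
\item Unless stated otherwise, $c,C,N$ are positive constants that depend only on the fields, on $n$ and on $\delta$. They may change from line to line.
\end{itemize}

Section~\ref{sec:trees} contains the planar geometry, Section~\ref{sec:bound} the proof of the perimeter law, and Section~\ref{sec:sharp} the examples.

\section{Sector trees}\label{sec:trees}

We first describe how half the perimeter can be distributed over a nested family of sectors.

\subsection{Definition and basic properties}

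\begin{definition}[Plane tree]
A \emph{plane tree} is a finite rooted tree whose root $o$ has at least two children and whose leaves are numbered $1,\dots,n$ so that the set $L(v)$ of leaves at or below any vertex $v$ is an interval. We write $V$ for the set of vertices other than $o$, and $v^-$ for the parent of $v\in V$. For $t\in\C^n$ we set
\[
t_v=\sum_{j\in L(v)}t_j,\qquad t_{<v}=\sum_{j<\min L(v)}t_j .
\]
The set of \emph{admissible angles} is the open convex set
\[
\Theta=\{\theta\in(0,\infty)^n:\ \theta_v<\pi\text{ for all }v\in V,\ \theta_1+\dots+\theta_n<2\pi\}.
\]
\end{definition}

\begin{definition}[Sector tree]
A \emph{sector tree} consists of a plane tree, angles $\theta\in\overline\Theta$, lengths $r_v\geq0$ for $v\in V$, a point $p_o\in\C$ and an initial angle $\psi_0$. Each $v\in V$ carries a convex cone $K_v$ with unit bisector $e_v$, and a position $p_v$,
\[
K_v=\{\varrho e^{i(\psi_0+\theta_{<v}+\psi)}:\varrho\geq0,\ 0\leq\psi\leq\theta_v\},\qquad
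e_v=e^{i(\psi_0+\theta_{<v}+\theta_v/2)},\qquad p_v=p_{v^-}+r_ve_v .
\]
The \emph{value} of the sector tree is $\val=\sum_{v\in V}r_v\sin(\theta_v/2)$.
\end{definition}

We have $p_v+K_v\subset p_{v^-}+K_v$, and the cones of two siblings have disjoint interiors. Hence the leaf sectors $p_j+K_j$ have disjoint interiors.

\begin{example}[Triangle]
Put the root at the incentre of a triangle and the leaves at its corners, and let the cones be bounded by the outer normals of the sides. Then $r_j\sin(\theta_j/2)$ is the length of the tangent from the $j$th corner to the incircle. The value is half the perimeter.
\end{example}

Call $J\subset\{1,\dots,n\}$ \emph{separated} if it has at most two elements and no two of them lie below the same child of the root.

\begin{lemma}[Average over directions]\label{lem:average}
For each $\theta\in\overline\Theta$ there is a random separated set $J$ with $\mathbb P(j\in J)=\theta_j/\pi$ for all $j$.
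\end{lemma}
\begin{proof}
Let $\psi$ be uniformly distributed in $[0,\pi)$. Let $J$ consist of those $j$ for which $[\theta_{<j},\theta_{<j}+\theta_j)$ contains $\psi$ or $\psi+\pi$. These intervals are disjoint subsets of $[0,2\pi)$. The ones below a given child of the root form a half-open interval of length at most $\pi$, which cannot contain both numbers.
\end{proof}

\subsection{Trees whose value is half the perimeter}

The next construction uses the medial axis of a convex polygon, obtained by shrinking the polygon as in \cite{AAAG95}.

\begin{proposition}[Existence of good trees]\label{prop:tree}
Let $z_1,\dots,z_n\in\C$ be not all equal. After relabelling them, there is a sector tree with $p_j=z_j$ for all leaves, $r_v\leq\diam z$ for all $v\in V$, and $\val=\frac12\per z$. Its number of vertices is bounded in terms of $n$.
\end{proposition}
\begin{proof}
\emph{Step 1: the corners.} Let $K$ be a convex polygon with $k\geq2$ corners. We show by induction on $k$ that there is a sector tree with all positions in $K$ and value $\frac12\per K$, whose leaves are the corners of $K$ with their outer normal cones.

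If $K$ is a segment, put the root at its midpoint and give both ends the angle $\pi$. Otherwise let the corner $q_i$ have a normal cone of opening $\theta_i\in(0,\pi)$ with bisector $e_i$, and set
\[
q_i(s)=q_i-\frac{s}{\cos(\theta_i/2)}\,e_i .
\]
The side from $q_i(s)$ to $q_{i+1}(s)$ is parallel to the original side and displaced inwards by $s$. Its length has decreased by $s\tan(\theta_i/2)+s\tan(\theta_{i+1}/2)$. Stop at the first $s$ at which some side vanishes. The points $q_i(s)$ then span a convex polygon $K'\subset K$ with fewer corners, possibly a segment or a point. The normal cone at a corner of $K'$ is the union of the cones of those $q_i$ which arrive there. With $r_i=s/\cos(\theta_i/2)$ we have
\[
\tfrac12\per K-\tfrac12\per K'=s\sum_i\tan(\theta_i/2)=\sum_ir_i\sin(\theta_i/2).
\]
Take the tree of $K'$, or just a root if $K'$ is a point, and attach each $q_i$ as a child of $q_i(s)$.

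\emph{Step 2: the remaining points.} Apply Step 1 to $K=\conv\{z_1,\dots,z_n\}$ and assign one of the $z_j$ to each corner. The cones of the children of the root cover the plane. For $v\in V$, the sector $p_{v^-}+K_v$ is covered by $p_v+K_v$ together with the rays that start on the edge $[p_{v^-},p_v]$ and point in one of the two boundary directions of $K_v$. If $v$ is not a leaf, then $K_v$ is the union of the cones of its children. If $v$ is a leaf, then $(p_v+K_v)\cap K=\{p_v\}$.

Consequently each remaining $z_j$ lies on such a ray, starting at a point $p\in[p_{v^-},p_v]$ for some $v$. Subdivide this edge at $p$ by a new vertex with cone $K_v$. Attach $z_j$ to the new vertex as a leaf of angle $0$, before or after $v$ according to the direction of the ray. This does not change the value, and all rays remain available for the next point. Since all positions lie in $K$, we have $r_v\leq\diam z$.
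\end{proof}

\section{Proof of the perimeter law}\label{sec:bound}

We attach an operator to each vertex of a plane tree, continue it analytically in one rapidity at a time, and then combine the resulting bounds. Only trees with a number of vertices bounded in terms of $n$ occur, so constants may depend on the tree.

\subsection{Preliminaries}

We use two standard consequences of the Wightman axioms. Their proofs do not depend on the dimension $d\geq2$.
\begin{enumerate}
\item[(A)] \cite{SW64,Jo65,OS73} The Schwinger functions are real analytic at distinct points. They are invariant under proper Euclidean motions and under simultaneous permutations of points and fields. Near a real configuration of distinct points at equal times, the Wightman distribution is an analytic function and agrees with the continuation of the Schwinger function.
\item[(B)] \cite{BW75} Let $A$ be a monomial localized in $\W$. Then $t\mapsto U_tA\Omega$ has a bounded continuous extension to $\St$, holomorphic in the interior, and
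\[
U_{t+i\pi}A\Omega=\beta_t(A)^\flat\Omega\qquad(t\in\R).
\]
Here $A^\flat$ arises from $A$ by reversing the order of the factors and replacing each test function $f$ by $f(-z,-w,y)$.
\end{enumerate}
By locality, $\beta_t(A)^\flat$ commutes on $\D$ with all monomials localized in $\W$.

\begin{lemma}[A priori bound]\label{lem:apriori}
If $|x_i-x_j|\geq\delta$ for $i\neq j$, then $S^T$ extends holomorphically to the complex ball of radius $c$ around $x$ and is bounded there by $C(1+\diam x)^N$.
\end{lemma}
\begin{proof}
There is a unit vector $e$ with $|e\cdot(x_i-x_j)|\geq c$ for all $i\neq j$, since a random one has this property with positive probability. By (A) we may assume that $e$ is the time direction and that the times increase. A small complex ball around $x$ then lies in the forward tube, at distance at least $c$ from its boundary. There the Laplace transform of a tempered distribution is polynomially bounded \cite[Thm.\,IX.16]{RS75}.
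\end{proof}

Truncation is removed by the replica device of Cartier and Percus \cite{Pe75}. From now on we work in the $n$-fold tensor power of the theory, which again has a unique vacuum and mass gap $m$. Let $\phi_j^{(1)},\dots,\phi_j^{(n)}$ be the copies of $\phi_j$ and set $\Phi_j=\sum_{k=1}^ne^{2\pi ik/n}\phi_j^{(k)}$.

\begin{lemma}[Replicas]\label{lem:replica}
The vacuum expectation of a product of $l$ of the fields $\Phi_j$, or of $l$ of their adjoints, vanishes for $1\leq l<n$. The Schwinger function of $\Phi_1,\dots,\Phi_n$ is $nS^T$.
\end{lemma}
\begin{proof}
Truncated functions are multilinear and vanish if two different copies occur. So a truncated $l$-point function of the $\Phi_j$ is $\sum_ke^{2\pi ikl/n}$ times that of the $\phi_j$. This factor is $0$ for $1\leq l<n$ and $n$ for $l=n$. Now expand the full functions in truncated ones. For the adjoints take complex conjugates.
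\end{proof}

Call a function on $\St$ with values in $\C$ or $\Hi$ \emph{regular} if it is continuous, holomorphic in the interior, and $O(e^{a|t|})$ for some $a$.

\begin{lemma}[Weak criterion]\label{lem:weak}
Let $Y_0,Y_1:\R\to\Hi$ be continuous and of at most exponential growth. Suppose that for every $\Psi\in\D$ there are regular scalar functions $h_\varepsilon$, exponentially bounded on $\partial\St$ uniformly in $\varepsilon$, such that
\[
h_\varepsilon(t)\to\langle\Psi,Y_0(t)\rangle,\qquad h_\varepsilon(t+i\pi)\to\langle\Psi,Y_1(t)\rangle\qquad(t\in\R)
\]
as $\varepsilon\to0$. Then there is a regular $Y$ with $Y(t)=Y_0(t)$ and $Y(t+i\pi)=Y_1(t)$ for $t\in\R$.
\end{lemma}
\begin{proof}
The function $\cosh(t/4)$ has no zeros on $\St$. Fix $\Psi$ and divide all functions by a power of it so large that all boundary values become bounded. By the Phragm\'en--Lindel\"of theorem each $h_\varepsilon$ is then bounded and equal to the Poisson integral of its boundary values. By dominated convergence, $\langle\Psi,Y_0\rangle$ and $\langle\Psi,Y_1\rangle$ are the boundary values of a regular function. Repeat the argument for this function, now with a power that depends only on $Y_0$ and $Y_1$. It shows that the $\Hi$-valued Poisson integral of the divided boundary values is holomorphic when paired with any $\Psi\in\D$. It is bounded and continuous, hence holomorphic.
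\end{proof}

\subsection{Operators associated with a tree}

Choose $q$ such that $\|A\Omega\|\leq C\prod_i\|f_i\|_q$ for every product $A$ of at most $n$ of the fields $\Phi_j$, $\Phi_j^*$ with test functions $f_i$. Set
\[
\omega(\sigma)=e^{-im\sigma}(1-i\sigma)^{-nq-1}.
\]
Fix a plane tree, numbers $\Delta_v\geq0$ for $v\in V$, a length $\ell\in(0,1]$, and functions $\chi_j\in C_c^\infty(\R^{d-2})$ with $\|\chi_j\|_q\leq1$. For a function $g$ on $\R^2$ and signs $\epsilon=(\epsilon_1,\epsilon_2)$ write
\[
\Phi_j^\epsilon[g]=\int\Phi_j(\epsilon_1\ell e^a,\epsilon_2\ell e^{-b},y)\,g(a,b)\chi_j(y)\,\de a\,\de b\,\de y,
\qquad\Phi_j[g]=\Phi_j^{(+,+)}[g],
\]
where the arguments of the field are $(z,w,y)$. Given $\xi=(\xi_j,\xi_j',\xi_j'')_{j=1}^n\in\R^{3n}$, we use the Gaussians
\[
g_j(a,b)=e^{-a^2-b^2+i\xi_j'a+i\xi_j''b},\qquad g_j^\epsilon(a,b)=g_j\left(a-\tfrac{i\pi}2\epsilon_1,\,b-\tfrac{i\pi}2\epsilon_2\right).
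\]
In the variables $(z,w,y)$ these give Schwartz functions supported in a quadrant. Their norms $\|\cdot\|_q$ are bounded by
\begin{equation}\label{eq:testnorm}
C\ell^{-N}(1+|\xi|)^N\qquad\text{and}\qquad C\ell^{-N}(1+|\xi|)^Ne^{\frac\pi2(\epsilon_1\xi_j'+\epsilon_2\xi_j'')},
\end{equation}
respectively.

\begin{definition}[Tree operators]\label{def:operators}
For $t\in\R^n$ define monomials recursively as follows.
\begin{enumerate}
\item For a leaf $j$ let $X_j^0=\beta_{t_j/2}(\Phi_j[g_j])$.
\item For a vertex $v$ with children $v_1,\dots,v_k$, in this order, let
\begin{equation}\label{eq:product}
X_v^0=X_{v_1}\,\beta_{t_{v_1}}(X_{v_2})\cdots\beta_{t_{v_1}+\dots+t_{v_{k-1}}}(X_{v_k}).
\end{equation}
\item For $v\in V$ let $X_v=\omega(\sigma_v)\,\alpha_{\sigma_v,\Delta_v}(X_v^0)$, where $\sigma_v=\Delta_v\tanh(t_v/2)$.
\end{enumerate}
\end{definition}

All these monomials are localized in $\W$ because $|\sigma_v|\leq\Delta_v$. We abbreviate
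\[
B=\Big(\ell^{-1}(1+|\xi|)\big(1+\textstyle\sum_v\Delta_v\big)\Big)^N .
\]
The next lemma is the only place where the gap is used.

\begin{lemma}[Continuation in one rapidity]\label{lem:one}
Let $Q$ be the product formed as in \eqref{eq:product} from some consecutive children of the root, and let $j$ be a leaf below one of them. Fix $t_i\in\R$ for $i\neq j$. Then $t_j\mapsto Q\Omega$ extends to a regular function $Y$, and for real $t_j$
\begin{equation}\label{eq:boundary}
\|Y(t_j)\|\leq CBe^{C|t|},\qquad\|Y(t_j+i\pi)\|\leq CBe^{C|t|}e^{-\frac\pi2(|\xi_j'|+|\xi_j''|)} .
\end{equation}
\end{lemma}
\begin{proof}
Choose $\epsilon$ with $\epsilon_1\xi_j'+\epsilon_2\xi_j''=-|\xi_j'|-|\xi_j''|$. We build $Q$ step by step, moving from $j$ to the root. At each stage we have a monomial $X(t_j)$ localized in $\W$. We construct a regular function $Y$ and a monomial $Z(t_j)$ with
\[
Y(t_j)=X(t_j)\Omega,\qquad Y(t_j+i\pi)=Z(t_j)\Omega\qquad(t_j\in\R).
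\]
The monomial $Z$ will contain the same fields as $X$. Its test functions will be images of those of $\Phi_j^\epsilon[g_j^\epsilon]$ and $\Phi_i[g_i]$, $i\neq j$, under real boosts, translations and reflections. Its coefficient will be the product of the factors $\omega(\sigma_v)$ of the vertices involved so far, evaluated at $t_j+i\pi$.

We first estimate any monomial of this form. At $t_j+i\pi$ each $\sigma_v$ is real, namely $\Delta_v\coth(t_v/2)$ if $j\in L(v)$ and $\Delta_v\tanh(t_v/2)$ otherwise. The boosts will have rapidity at most $C|t|$, and the translations will have size at most $Ce^{C|t|}\sum_v(\Delta_v+|\sigma_v|)$. Together they increase the product of the norms $\|\cdot\|_q$ by a factor of at most
\[
Ce^{C|t|}\Big(1+\sum_v\Delta_v\Big)^{nq}\prod_v(1+|\sigma_v|)^{nq},
\]
where $v$ runs over the vertices involved. Since $|\omega(\sigma)|\leq C(1+|\sigma|)^{-nq-1}$ for real $\sigma$, the bounds \eqref{eq:testnorm} give the second estimate in \eqref{eq:boundary} for $Z\Omega$. They also show that $Z\Omega$ is continuous in $t_j$ if we set it equal to $0$ at the poles of the $\sigma_v$. The first estimate, for $X\Omega$, follows in the same way. It remains to construct $Y$ and $Z$. For the rest of the proof we write $t$ for $t_j$.

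\emph{The leaf.} The function $Y(t)=\Phi_j[g_j(\cdot-\frac t2,\cdot-\frac t2)]\Omega$ is regular and equals $X_j^0\Omega$ for real $t$. Moreover $Y(t+i\pi)=U_{t/2}\Phi_j[g_j^{(+,+)}]\Omega$. By the spectrum condition, $\Phi_j(f)\Omega$ depends only on the integrals of $f$ against $e^{ipz-ip'w}$ with $p,p'\geq0$, regarded as functions of $y$. After inserting $z=\ell e^a$ and $w=\ell e^{-b}$, this exponential is bounded for $a,b\in\St$. We may therefore shift the contour of $a$, or of $b$, or of both, by $i\pi$. This gives $\Phi_j[g_j^{(+,+)}]\Omega=\Phi_j^\epsilon[g_j^\epsilon]\Omega$. So we can take $Z=\beta_{t/2}(\Phi_j^\epsilon[g_j^\epsilon])$.

\emph{Multiplication from the left.} The factors of \eqref{eq:product} before the one containing $j$ replace $X$ by $A\beta_s(X)$, where the monomial $A$ and the number $s\in\R$ do not depend on $t$. For $\Psi\in\D$ the function $\langle U_{-s}A^*\Psi,Y(t)\rangle$ is regular. Lemma~\ref{lem:weak} yields the new $Y$, with $Z$ replaced by $A\beta_s(Z)$.

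\emph{Multiplication from the right.} The later factors replace $X$ by $X\beta_t(A)$, where $A$ is localized in $\W$ and does not depend on $t$. Let $k_\varepsilon(s)=(\pi\varepsilon)^{-1/2}e^{-s^2/\varepsilon}$ with $0<\varepsilon\leq1$. For $\Psi\in\D$ consider the regular function
\[
h_\varepsilon(t)=\int_\R k_\varepsilon(s-t+i\pi)\,\big\langle(\beta_s(A)^\flat)^*\Psi,Y(t)\big\rangle\,\de s .
\]
For real $t$, locality and (B) show that the inner product equals $\langle X(t)^*\Psi,U_{s+i\pi}A\Omega\rangle$. Shifting the contour of $s$ we obtain, for real $t$,
\begin{align*}
h_\varepsilon(t)&=\int_\R k_\varepsilon(s-t)\langle X(t)^*\Psi,U_sA\Omega\rangle\,\de s
&&\longrightarrow\ \langle\Psi,X(t)\beta_t(A)\Omega\rangle,\\
h_\varepsilon(t+i\pi)&=\int_\R k_\varepsilon(s-t)\big\langle(\beta_s(A)^\flat)^*\Psi,Z(t)\Omega\big\rangle\,\de s
&&\longrightarrow\ \langle\Psi,\beta_t(A)^\flat Z(t)\Omega\rangle
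\end{align*}
as $\varepsilon\to0$. Both integrals are exponentially bounded in $t$, uniformly in $\varepsilon$. Lemma~\ref{lem:weak} yields the new $Y$, with $Z$ replaced by $\beta_t(A)^\flat Z$.

\emph{Translation.} Suppose that $X=X_v^0$ with $v\in V$. If $\Delta_v=0$ there is nothing to do, so let $\Delta_v>0$. Since $L(v)$ is a nonempty proper subset of the leaves, Lemma~\ref{lem:replica} gives $Y(t)\perp\Omega$ for real $t$, and hence on all of $\St$. For real $t$ we have
\[
X_v\Omega=(1-i\sigma_v)^{-nq-1}e^{-i\Delta_vP}e^{i\sigma_v(H-m)}Y(t).
\]
On $\St$ we have $\Imag\sigma_v\geq0$, with strict inequality in the interior, and $H\geq m$ on $\Omega^\perp$. So the right-hand side is holomorphic in the interior and has norm at most $\|Y(t)\|$. It is continuous on $\St$, because it tends to $0$ at the single pole of $\sigma_v$. Thus it is regular, and $Z$ is replaced by $\omega(\sigma_v)\alpha_{\sigma_v,\Delta_v}(Z)$.
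\end{proof}

Now define
\[
\widehat F(\xi)=\int_{\R^n}\langle\Omega,X_o^0\Omega\rangle\,e^{-|t|^2+i\sum_j\xi_jt_j}\,\de t .
\]

\begin{lemma}[Fourier bound]\label{lem:fourier}
For all $\theta\in\overline\Theta$ and $\xi\in\R^{3n}$,
\[
|\widehat F(\xi)|\leq CB\exp\Big(-\sum_j\theta_j\big(\xi_j+\tfrac12|\xi_j'|+\tfrac12|\xi_j''|\big)\Big).
\]
\end{lemma}
\begin{proof}
We claim that for every separated set $J$
\begin{equation}\label{eq:vertex}
|\widehat F(\xi)|\leq CB\exp\Big(-\pi\sum_{j\in J}\big(\xi_j+\tfrac12|\xi_j'|+\tfrac12|\xi_j''|\big)\Big).
\end{equation}
The lemma then follows by taking logarithms and averaging over the random set of Lemma~\ref{lem:average}.

For $J=\emptyset$ use the first bound in \eqref{eq:boundary} with $Q=X_o^0$. For $J=\{j\}$ shift the contour of $t_j$ by $i\pi$ and use the second bound.

Let $J=\{j,k\}$ with $j<k$. Since $J$ is separated, we can split the product at the root as $X_o^0=Q_1\beta_s(Q_2)$, where $Q_1$ contains $\Phi_j$ and $Q_2$ contains $\Phi_k$. For a monomial $X$ from Definition~\ref{def:operators}, let $t_X$ be the sum of the rapidities of its leaves and put $X^\sharp=\beta_{-t_X}(X)^*$. Then $s=t_{Q_1}$, and boost invariance of the vacuum gives
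\[
\langle\Omega,X_o^0\Omega\rangle=\langle Q_1^\sharp\Omega,Q_2\Omega\rangle .
\]
The operation $\sharp$ satisfies
\[
(X_i^0)^\sharp=\beta_{-t_i/2}(\Phi_i[g_i]^*),\qquad
(X\beta_{t_X}(X'))^\sharp=X'^\sharp\beta_{-t_{X'}}(X^\sharp),\qquad
X_v^\sharp=\omega(-\sigma_v)\alpha_{-\sigma_v,\Delta_v}((X_v^0)^\sharp).
\]
The last identity holds because the boost by $-t_v$ maps the vector $(\sigma_v,\Delta_v)$ to $(-\sigma_v,\Delta_v)$. Thus $Q_1^\sharp$ is given by Definition~\ref{def:operators} for the mirrored tree, with rapidities $-t_i$, fields $\Phi_i^*$ and complex conjugate test functions.

Lemma~\ref{lem:one} therefore applies to both $Q_1^\sharp$ and $Q_2$, giving regular functions $Y_1$ of $-t_j$ and $Y_2$ of $t_k$. The function $\langle Y_1(-\bar t_j),Y_2(t_k)\rangle$ is continuous on $\St^2$, holomorphic in each variable, and of exponential growth. Shifting both contours by $i\pi$ and using \eqref{eq:boundary} gives \eqref{eq:vertex}.
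\end{proof}

\subsection{The estimate along a sector tree}

\begin{proposition}[Decay along a tree]\label{prop:decay}
Consider a sector tree with $p_o=0$ and $\psi_0=0$. Let $\eta,\ell\in(0,1]$ and assume that $\theta_j\geq\eta$ for all leaves, $\theta_v\leq\pi-\eta$ for all $v\in V$, and $\sum_j\theta_j\leq2\pi-\eta$. Then for all $\chi_j\in C_c^\infty(\R^{d-2})$
\[
\left|\int S^T\big((p_j+\ell e_j,y_j)_{j=1}^n\big)\prod_j\chi_j(y_j)\,\de y\right|
\leq C\left(\frac{1+\sum_vr_v}{\eta\ell}\right)^Ne^{-m\val}\prod_j\|\chi_j\|_q .
\]
\end{proposition}
\begin{proof}
We may assume $\|\chi_j\|_q\leq1$. Set $\Delta_v=r_v\cos(\theta_v/2)$. Unwinding Definition~\ref{def:operators}, we see that $\widehat F$ is the Fourier transform of $e^{-|\zeta|^2}F(\zeta)$, where $\zeta=(t_j,a_j,b_j)_j\in\R^{3n}$ and $F$ is the distribution
\begin{equation}\label{eq:F}
F(\zeta)=\prod_{v\in V}\omega(\sigma_v)\int\langle\Omega,\Phi_1(z_1,w_1,y_1)\cdots\Phi_n(z_n,w_n,y_n)\Omega\rangle\prod_j\chi_j(y_j)\,\de y .
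\end{equation}
The positions are
\begin{align*}
z_j&=\sum_{v\in V:\,j\in L(v)}\frac{\Delta_v\,e^{t_{<v}+t_v/2}}{\cosh(t_v/2)}+\ell e^{t_{<j}+t_j/2+a_j},\\
w_j&=\sum_{v\in V:\,j\in L(v)}\frac{\Delta_v\,e^{-t_{<v}-t_v/2}}{\cosh(t_v/2)}+\ell e^{-t_{<j}-t_j/2-b_j}.
\end{align*}

\emph{Continuation to a tube.} Let $\Gamma$ be the open convex set of all $(\vartheta_j,\vartheta_j',\vartheta_j'')_j$ with $\vartheta\in\Theta$ and $|\vartheta_j'|,|\vartheta_j''|<\vartheta_j/2$. By Lemma~\ref{lem:fourier} we have $|\widehat F(\xi)|\leq CBe^{-\gamma\cdot\xi}$ for all $\gamma\in\overline\Gamma$. Hence $|\widehat F(\xi)|\leq CBe^{-\gamma\cdot\xi-\varrho|\xi|}$ if $\gamma\in\Gamma$ has distance $\varrho$ from $\partial\Gamma$. It follows that
\[
f(\zeta)=(2\pi)^{-3n}e^{\zeta\cdot\zeta}\int_{\R^{3n}}\widehat F(\xi)e^{-i\zeta\cdot\xi}\,\de\xi
\]
is holomorphic on $\R^{3n}+i\Gamma$ and tends to $F$ in the sense of distributions as $\Imag\zeta\to0$. The point $\gamma=(\theta_j,0,0)_j$ has distance at least $c\eta$ from $\partial\Gamma$, so that
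\begin{equation}\label{eq:fbound}
|f(i\gamma)|\leq C\Big(\frac{1+\sum_vr_v}{\eta\ell}\Big)^N .
\end{equation}

\emph{Identification with the Schwinger function.} The tube contains the convex set
\[
E=\{(i\vartheta_j,a_j,-a_j)_j:\ \vartheta\in\Theta,\ a\in\R^n\}.
\]
On $E$ we have $w_j=\bar z_j$. Moreover $z_j$ lies on the bisector of the $j$th leaf sector of the sector tree with angles $\vartheta$ and lengths $\Delta_v/\cos(\vartheta_v/2)$, at distance $\ell e^{a_j}$ from the apex. The leaf sectors have disjoint interiors, so the $z_j$ are distinct. We claim that on $E$
\begin{equation}\label{eq:identity}
f(\zeta)=n\prod_{v\in V}\omega(\sigma_v)\int S^T\big((z_j,y_j)_{j=1}^n\big)\prod_j\chi_j(y_j)\,\de y .
\end{equation}
Both sides are real analytic on $E$. Choose a real point $\zeta^*=(0,a_j^*,-a_j^*)_j$ at which the real numbers $z_j=w_j$ are distinct. It corresponds to distinct points at time zero. By (A) and Lemma~\ref{lem:replica}, the right-hand side of \eqref{eq:F} is holomorphic near $\zeta^*$ and agrees with the right-hand side of \eqref{eq:identity} at nearby points of $E$. It has the same boundary values as $f$. By the uniqueness part of the edge-of-the-wedge theorem \cite[Thm.\,2-17]{SW64}, it equals $f$ in the tube near $\zeta^*$. Since $\zeta^*\in\overline E$, identity \eqref{eq:identity} holds on a nonempty open subset of $E$, and hence on all of $E$.

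At $\zeta=i\gamma$ we have $z_j=p_j+\ell e_j$ and $\sigma_v=ic_v$ with $c_v=r_v\sin(\theta_v/2)$. Thus $\omega(\sigma_v)=e^{mc_v}(1+c_v)^{-nq-1}$ and $\sum_vc_v=\val$. The claim follows from \eqref{eq:fbound} and \eqref{eq:identity}.
\end{proof}

\subsection{Passage to point values}

It remains to remove the smearing and to allow degenerate angles. Analyticity does both at polynomial cost.

\begin{lemma}[Point values from averages]\label{lem:point}
Let $g$ be holomorphic and bounded by $M$ on the polydisc of radius $3$ in $\C^k$. Suppose that
\[
\Big|\int_{[0,1]^k}g(h)\prod_if(h_i)\,\de h\Big|\leq\varepsilon\|f\|_{C^N}^k
\]
for all $f\in C^N(\R)$ supported in $[0,1]$. Then $|g(0)|\leq C\kappa^C(\varepsilon+M2^{-\kappa})$ for all integers $\kappa\geq1$, where $C$ depends only on $k$ and $N$.
\end{lemma}
\begin{proof}
Let $\varpi(h)=(h(1-h))^{N+1}$ on $[0,1]$. A polynomial $p$ of degree at most $\kappa$ satisfies Markov's inequality $\|p'\|_\infty\leq2\kappa^2\|p\|_\infty$ on $[0,1]$. So $|p|\geq\frac12\|p\|_\infty$ on an interval of length $1/(4\kappa^2)$, and $\|p\|_\infty^2\leq C\kappa^C\int|p|^2\varpi$.

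Let $p_\kappa$ be the real polynomial of degree at most $\kappa$ with $\int p\,p_\kappa\varpi=p(0)$ for all such $p$. Taking $p=p_\kappa$ gives $\|p_\kappa\|_\infty\leq C\kappa^C$. By Markov's inequality, $f=p_\kappa\varpi\mathbf 1_{[0,1]}$ satisfies $\|f\|_{C^N}\leq C\kappa^C$. The Taylor polynomial of $g$ of degree $\kappa$ differs from $g$ by at most $M2^{-\kappa}$ on $[0,1]^k$, and its integral against $\prod_if(h_i)$ is $g(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D=\diam x$. After a Euclidean motion we may write $x_j=(z_j,y_j)$ with $z_j=\Pi x_j$ and $|y_j|\leq D$. If all $z_j$ coincide, Lemma~\ref{lem:apriori} gives the claim. Otherwise take the sector tree of Proposition~\ref{prop:tree}. By (A) we may relabel points and fields accordingly and assume $p_o=0$ and $\psi_0=0$.

For $s\in(0,1]$ keep the lengths $r_v$ and replace the angles by $\theta_j(s)=(1-s)\theta_j+s/n$. The new tree satisfies the hypotheses of Proposition~\ref{prop:decay} with $\eta=s/n$, and its value is at least $\frac12\per z-CDs$. Take $\ell=s$ and let $z_j(s)$ be the resulting point $p_j+\ell e_j$. Its two real coordinates extend to entire functions of $s$. For $|s|\leq1$ they differ from those of $z_j(0)=z_j$ by at most $C(1+D)|s|$.

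Let $\lambda=c/(1+D)$ with $c$ small. For $h_0\in\C$ and $h_1,\dots,h_n\in\C^{d-2}$ set
\[
g(h)=S^T\big((z_j(\lambda h_0),\,y_j+\lambda h_j)_{j=1}^n\big).
\]
By Lemma~\ref{lem:apriori}, $g$ is holomorphic on the polydisc of radius $3$ and bounded there by $C(1+D)^N$. Let $f\in C^N(\R)$ be supported in $[0,1]$, where $N>q$. Integrate $g$ against $f$ in each component of $h_1,\dots,h_n$. Proposition~\ref{prop:decay} extends to such test functions by mollification, and for $h_0\in(0,1]$ it bounds the result by
\[
C(1+D)^Nh_0^{-N}e^{-\frac m2\per z}\,\|f\|_{C^q}^{n(d-2)} .
\]
Since $|f(h_0)|\leq\|f\|_{C^N}h_0^N$, we may also integrate in $h_0$. So Lemma~\ref{lem:point} applies with $\varepsilon=C(1+D)^Ne^{-\frac m2\per z}$. Choose $\kappa\leq C(1+D)$ such that $2^{-\kappa}\leq e^{-\frac m2\per z}$. As $g(0)=S^T(x)$, the theorem follows.
\end{proof}

\section{Optimality of the perimeter law}\label{sec:sharp}

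Throughout this section $\mu=m/2$. In both examples we show that \eqref{eq:rate} holds and that the gap is at least $m$. By Theorem~\ref{thm:main} the gap is then exactly $m$.

\subsection{Points in convex position}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Let $\varphi$ be the free scalar field of mass $\mu$ and consider the Wightman theory generated by its Wick square $\phi={:}\varphi^2{:}$. Its Hilbert space lies in the even part of Fock space, so its gap is at least $2\mu$. By Wick's theorem
\[
S^T(x)=2^{n-1}\sum_\tau\prod_{j=1}^nG_\mu(x_j-x_{\tau(j)}),
\]
where $\tau$ runs over the $n$-cycles and $G_\mu$ is the Green function of $-\nabla^2+\mu^2$. We have $G_\mu>0$ and $\log G_\mu(x)=-\mu|x|+O(\log|x|)$ at infinity. So the limit in \eqref{eq:rate} is $-\mu$ times the length of a shortest closed tour through the points. For points on the boundary of their planar convex hull this length is the perimeter.
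\end{proof}

\begin{remark}[Isolated mass shells do not help]
Give $\varphi$ a mass in $(m/2,m/\sqrt3)$ and add an independent free field of mass $m$. The resulting theory has mass gap $m$ and an isolated one-particle shell at $m$. The rate $mL_{\mathrm{St}}$ still fails for equilateral triangles.
\end{remark}

\subsection{Arbitrary points in two dimensions}

To make interior points free of cost we need a field that feels loops which merely surround it, like a spin inside a droplet of the opposite phase. We use the massive version of the winding field of \cite{CGK16,BCL18}. Let $\mathbb P_{z,t}$ be the law of the planar Brownian loop of duration $t$ rooted at $z$, with generator $\nabla^2$, and let
\[
\nu=\frac12\int_\C\int_0^\infty\frac{e^{-\mu^2t}}{4\pi t^2}\,\mathbb P_{z,t}\,\de t\,\de^2z .
\]
For a finite set $X\subset\C$ let $k_X(\gamma)$ be the number of points of $X$ around which the loop $\gamma$ has odd winding number. Put $\nu_X=\nu(k_X=|X|)$ and define
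\begin{equation}\label{eq:loopS}
S(X)=\exp\Big(4\int\lfloor k_X/2\rfloor\,\de\nu\Big)=\prod_{A\subset X,\ |A|\geq2}\exp\big((-2)^{|A|}\nu_A\big).
\end{equation}
The two expressions agree since $4\lfloor k/2\rfloor=(-1)^k-1+2k=\sum_{i\geq2}\binom ki(-2)^i$. In this subsection constants depend only on $\mu$ and the indicated parameters.

\begin{lemma}[Cost of a surrounding loop]\label{lem:loop}
For $\varepsilon\in(0,1)$, $p>0$ and $x\in\C$,
\begin{equation}\label{eq:loopupper}
\nu(x\in\conv\gamma,\ \per\gamma\geq p)\leq C_\varepsilon\big(1+\log^+\tfrac1p\big)e^{-(1-\varepsilon)\mu p}.
\end{equation}
If $A$ is finite and $|A|\geq2$, then $R^{-1}\log\nu_{RA}\to-\mu\per A$ as $R\to\infty$.
\end{lemma}
\begin{proof}
The functional $\per$ is subadditive on loops, and $\per h\leq\sqrt t\,\|h'\|_{L^2}$ for a closed path $h$ of duration $t$. Its mean under $\mathbb P_{z,t}$ is $c\sqrt t$. Gaussian concentration therefore gives $\mathbb P_{z,t}(\per\gamma\geq c\sqrt t+u)\leq e^{-u^2/4t}$, and hence
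\[
\mathbb E_{z,t}[(\per\gamma)^2;\ \per\gamma\geq p]\leq C_\varepsilon t\,e^{-(1-\varepsilon)^2p^2/4t}.
\]
For a loop of given shape, the roots for which $x\in\conv\gamma$ form a set of area at most $(\per\gamma)^2$. So the left-hand side of \eqref{eq:loopupper} is at most
\[
C_\varepsilon\int_0^\infty e^{-\mu^2t-(1-\varepsilon)^2p^2/4t}\,\frac{\de t}t=2C_\varepsilon K_0\big((1-\varepsilon)\mu p\big),
\]
with $K_0$ the modified Bessel function. This proves \eqref{eq:loopupper}. A loop that winds around all points of $RA$ contains them in its convex hull, so the upper bound on $\nu_{RA}$ follows.

For the lower bound take a smooth convex curve of length $L\leq\per A+\varepsilon$ which encloses $A$ at distance $\varrho>0$. Let $h$ run through its $R$-fold dilate at constant speed in time $t$, where $0\leq t-RL/2\mu\leq1$. Consider loops rooted within distance $1$ of $h(0)$. By the Cameron--Martin formula and the symmetry of the Brownian bridge, for large $R$ such a loop stays within distance $\varrho R/2$ of $h$ with probability at least $\frac12e^{-R^2L^2/4t}$. It then winds once around each point of $RA$. Since $\mu^2t+R^2L^2/4t\leq\mu RL+\mu^2$, we obtain $\nu_{RA}\geq cR^{-2}e^{-\mu RL}$, with $c$ independent of $R$.
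\end{proof}

\begin{proposition}[The winding field]\label{prop:winding}
The functions \eqref{eq:loopS} are the Schwinger functions of a hermitian scalar Wightman field in $d=2$ with a unique vacuum and $\spec H\subset\{0\}\cup[2\mu,\infty)$.
\end{proposition}
\begin{proof}
We apply the Osterwalder--Schrader reconstruction theorem \cite{OS75}. It requires symmetry, Euclidean invariance, reflection positivity, clustering, and a linear growth condition. The latter asks that on test functions vanishing to infinite order at coinciding points, the $n$-point function be bounded by $C^n(n!)^C$ times a Schwartz norm of order $Cn$. The functions \eqref{eq:loopS} are real, symmetric, and invariant under all isometries. They are continuous at distinct points, because $\nu$-almost every loop misses a given point.

\emph{Growth.} Let $X$ have $n$ points with minimal distance $\varrho$. We have $4\lfloor k/2\rfloor\leq2k\mathbf 1_{\{k\geq2\}}$, and a loop with $k_X\geq2$ has $\per\gamma\geq2\varrho$. By \eqref{eq:loopupper}, $1\leq S(X)\leq C^n(1+1/\varrho)^{Cn}$. Taylor expansion of the test function at the coinciding points gives the growth condition.

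\emph{Reflection positivity.} On the lattice $a\Z^2$ let $\nu^a$ give each rooted loop of $l$ steps the weight $\frac1{2l}(4+a^2\mu^2)^{-l}$. Consider a Poisson process of loops with intensity $\nu^a$. Assign to each face the spin $\pm1$ given by the parity of the total winding number around it. This spin system is reflection positive \cite[Prop.\,3.2]{BCL18}. Its correlation functions are $\exp\int((-1)^{k_X}-1)\,\de\nu^a$. After dividing the spins by their constant mean they become $\exp(4\int\lfloor k_X/2\rfloor\,\de\nu^a)$.

These functions converge to $S(X)$ as $a\to0$, when each point of $X$ is replaced by a nearest face and a step takes time $a^2/4$. The argument is that of \cite[Thm.\,4.1]{BCL18}. For roots in a compact set and durations in a compact subset of $(0,\infty)$, $\nu^a$ converges weakly to $\nu$ by the local limit theorem and the invariance principle for bridges (see \cite{LT07}). The function $k_X$ is bounded and $\nu$-almost everywhere continuous. Only loops that surround two points of $X$ contribute, and their diameter is at least $\varrho/2$. Among these, loops of very short duration or with a very distant root have uniformly small mass by the Gaussian tail bounds for random walk bridges, and loops of very long duration have uniformly small mass because of the killing. Reflection positivity passes to the limit.

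\emph{Clustering and gap.} Let $X$ and $X'$ be separated by a strip of width $R\geq1$. A set $A$ that meets both has $\per A\geq2R$. By \eqref{eq:loopS} and \eqref{eq:loopupper},
\[
S(X\cup X')=S(X)S(X')\big(1+O(e^{-2(1-\varepsilon)\mu R})\big),
\]
with a constant depending only on $\varepsilon$ and the number of points. This gives clustering. It also gives $\langle\Psi,e^{-RH}\Psi\rangle-|\langle\Omega,\Psi\rangle|^2=O(e^{-2(1-\varepsilon)\mu R})$ for a dense set of vectors $\Psi$ and all $\varepsilon>0$. The spectral theorem yields $H\geq2\mu$ on $\Omega^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Take the field of Proposition~\ref{prop:winding} and let $X$ be the set of the $n$ points. Write each factor of \eqref{eq:loopS} as $1+u_A$, expand, and group the terms by connected components. This gives
\[
S^T(RX)=\sum_{\mathcal G}\prod_{A\in\mathcal G}u_{RA},\qquad u_A=\exp\big((-2)^{|A|}\nu_A\big)-1,
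\]
where $\mathcal G$ runs over the families of subsets of $X$, each of size at least two, which cover $X$ and are connected under intersection. By Lemma~\ref{lem:loop}, the term of $\mathcal G$ decays at the exact rate $\mu\sum_{A\in\mathcal G}\per A$. The family $\{X\}$ gives the rate $\mu\per X$. So it suffices to show that $\sum_{A\in\mathcal G}\per A>\per X$ if $\mathcal G$ has at least two members.

By Cauchy's formula, $\per A$ is the integral over $\psi\in[0,\pi)$ of the length of the projection of $\conv A$ onto the direction $\psi$. Since $\mathcal G$ is connected, the projections of its members cover that of $\conv X$. Thus $\sum_A\per A\geq\per X$, and equality forces the projections of different members to have disjoint interiors for almost all $\psi$.

Let $A\neq A'$ share a point $p$, and let $a\in A\setminus\{p\}$ and $a'\in A'\setminus\{p\}$. The projections of $[p,a]$ and $[p,a']$ overlap for an open set of directions, unless $a-p$ and $a'-p$ point in opposite directions. In the case of equality, any two intersecting members therefore lie on a common line. By connectedness $X$ is then collinear, which was excluded.
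\end{proof}

\subsection{Comparison with Steiner trees}

\begin{proof}[Proof of Corollary~\ref{cor:steiner}]
The Steiner tree of a triangle consists of three segments of lengths $l_1,l_2,l_3\geq0$ issuing from the Fermat point. Any two of positive length enclose an angle of at least $120^\circ$. Hence
\[
\tfrac{\sqrt3}2(l_i+l_j)\leq\sqrt{l_i^2+l_il_j+l_j^2}\leq|x_i-x_j|\leq l_i+l_j .
\]
Summation gives $\frac{\sqrt3}2L_{\mathrm{St}}\leq\frac12\per x\leq L_{\mathrm{St}}$. The first inequality is an equality for equilateral triangles, and the second is strict for non-degenerate ones. Theorems~\ref{thm:main} and \ref{thm:sharp}(1) now give the first part.

For the second part let $x=\{1,\dots,k\}^2$ with $k\geq2$. Then $\frac12\per x=2(k-1)$. A connected set containing $x$ has length at least $\frac12$ in each of the $k^2$ disjoint open discs of radius $\frac12$ around the points, so $L_{\mathrm{St}}\geq k^2/2$. Apply Theorem~\ref{thm:sharp}(2) and let $k\to\infty$.
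\end{proof}

\section{Concluding remarks and open questions}

We have shown that a mass gap forces truncated correlations to decay with half the perimeter of the convex hull. In two dimensions, and for three points in any dimension, nothing better holds in general. Several questions remain.

For $d\geq3$ and $n\geq4$ we have proved optimality only for planar configurations in convex position. For non-planar ones it is natural to ask whether half the largest projected perimeter can be replaced by the first intrinsic volume of the convex hull. Our argument uses the boosts of a single plane and does not give this.

The winding field relies on the fact that a curve can surround a point in the plane. It is therefore conceivable that for $d\geq3$ the gap implies decay at a rate $c\,mL_{\mathrm{St}}$ with $c$ independent of $n$. By Corollary~\ref{cor:steiner} such a constant cannot exceed $\sqrt3/2$.

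Finally, it would be interesting to know whether the full Steiner rate follows if all states of the vacuum Hilbert space are scattering states of particles that belong to this space.

\end{document}
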